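\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumptions}[theorem]{List of Hamiltonians}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\fH}{\mathfrak H}
\newcommand{\sF}{\mathsf F}
\newcommand{\sR}{\mathsf R}
\newcommand{\dg}{^{\mathrm d}}
\newcommand{\od}{^{\mathrm o}}
\newcommand{\op}{_{\mathrm{op}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Anomalous dispersion for a noise-driven quantum particle\\ in a three-dimensional crystal of point scatterers}
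\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Lindblad equation for a quantum particle that moves through a periodic medium while receiving random momentum kicks. For a three-dimensional lattice of point interactions, we prove that the position distribution spreads on the scale $t^{5/4}$ and converges, after rescaling, to an explicit mixture of Gaussians. All parameters are fixed: no adiabatic, weak-coupling or low-density limit is taken. The limit law depends on the crystal only through its density. We also prove that a bounded periodic potential in dimension at most three, or a three-dimensional crystal with Coulomb singularities, leaves the free Gaussian law on the scale $t^{3/2}$ unchanged. These results address questions raised by Clark about higher dimensions and about potentials other than the Dirac comb. The main tool is a Poincar\'e inequality for the coherences between Bragg-coupled momenta.
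\end{abstract}

\section{Introduction}

A heavy particle in a gas of light particles is often modeled as receiving independent momentum kicks. In free space its momentum then grows as $t^{1/2}$ and its position as $t^{3/2}$. One might expect a periodic medium to become irrelevant as the particle heats up. Clark~\cite{Clark} found a quantum mechanism that contradicts this expectation: a Dirac comb keeps reflecting the particle at high energy, often enough to lower the exponent from $\frac32$ to $\frac54$. His theorem concerns a classical jump process, obtained from the one-dimensional model by making the Hamiltonian infinitely fast compared to the noise. He asked what happens in higher dimensions and for other periodic potentials, and he conjectured that a continuous potential has no effect.

The present article treats these questions for the Lindblad equation itself. The main result concerns a three-dimensional lattice of point interactions, the idealization of a crystal that is used in neutron diffraction. Here a fast wave is Bragg-coupled to a growing number of other waves, and the coupling is governed by lattice sums whose fluctuations are not uniformly small. We show that the net effect is nevertheless isotropic scattering at an explicit rate, and we compute the limit law of the position. The second result shows that the effect is absent for a large class of potentials, which includes all continuous potentials, the Kronig--Penney model and Coulomb crystals.

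Section~\ref{SecResults} states the theorems and discusses their background. Section~\ref{SecOverview} derives them from five intermediate results. Section~\ref{SecNoise} collects elementary estimates. The scattering from point interactions is analyzed in Sect.~\ref{SecPoint}, and the scattering from potentials in Sect.~\ref{SecPot}. Section~\ref{SecLimit} contains the passage to the long-time limit.

\section{Results and discussion}\label{SecResults}

\subsection{The model and the limit theorems}

Let $X$ and $P=-\ii\nabla$ be the position and momentum operators on $L^2(\R^d)$. The density matrix of the particle satisfies
\begin{equation}\label{Model}
\frac{d}{dt}\rho_t=-\frac{\ii}{\lambda}[H,\rho_t]+\int_{\R^d}dv\,j(v)\big(e^{\ii v\cdot X}\rho_te^{-\ii v\cdot X}-\rho_t\big),
\end{equation}
where $\lambda>0$ is fixed. The rate density $j\geq0$ is even, integrable and nonzero, and it has a finite second moment. Set
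\[
\cR=\int dv\,j(v),\qquad \Sigma=\int dv\,j(v)\,v\otimes v,\qquad \sigma=d^{-1}\Tr\Sigma .
\]
Let $\Lambda\subset\R^d$ be a Bravais lattice with $\varrho$ points per unit volume. Its reciprocal lattice is denoted by $\Lambda^*$.

\begin{assumptions}\text{ }
\begin{enumerate}
\item[(A)] The dimension is $d=3$, and $H$ is the Laplacian with a point interaction of parameter $\alpha\in\R$ at each site of $\Lambda$; see~\eqref{Krein}.
\item[(B)] The dimension is $d\leq3$, and $H=P^2+V(X)$ for a real $\Lambda$-periodic function $V$. For some $2<q\leq\infty$, the function $V$ belongs to $L^q(\R^d/\Lambda)$ and its Fourier coefficients satisfy
\[
\sum_{n\in\Lambda^*\setminus\{0\}}|n|^{2\varsigma}|\hat V_n|^2<\infty,\qquad \varsigma:=\frac{d-1}{2q}.
\]
\end{enumerate}
\end{assumptions}

Case (B) contains every bounded periodic potential ($q=\infty$). It also contains the singularities $|x|^{-a}$ with $a<\frac12$ in dimension one, and Coulomb singularities in dimension three ($q=\frac52$).

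\begin{theorem}[Main result]\label{Main}
In case (A), let $\rho_0$ be any density matrix and put
\[
\vartheta=\frac{\sigma^{3/2}}{3\pi\lambda\varrho}.
\]
As $t\to\infty$, the distribution of $t^{-5/4}X$ in the state $\rho_t$ converges weakly to the law of
\[
\vartheta^{1/2}\int_0^1|\mathbf B_s|^{3/2}\,d\mathbf B'_s ,
\]
where $\mathbf B,\mathbf B'$ are independent standard Brownian motions in $\R^3$. More generally, for $\zeta\in\R^3$ and every bounded continuous function $F$,
\[
\lim_{t\to\infty}\Tr\big[F(H/t)\,e^{-\ii t^{-5/4}\zeta\cdot X}\rho_t\big]
=\mathbb E\Big[F\big(\sigma|\mathbf B_1|^2\big)\exp\Big(-\frac{\vartheta|\zeta|^2}{2}\int_0^1ds\,|\mathbf B_s|^3\Big)\Big].
\]
\end{theorem}

The limit does not depend on $\alpha$, on the shape of the lattice, or on any feature of $j$ other than $\sigma$. In particular, it is isotropic even when the lattice and the noise are not.

\begin{theorem}[Absence of suppression]\label{Free}
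In case (B), let $\rho_0$ be any density matrix. As $t\to\infty$, the distribution of $t^{-3/2}X$ in the state $\rho_t$ converges weakly to the centered Gaussian with covariance $\frac{4}{3\lambda^2}\Sigma$, which is also the limit for $V=0$.
\end{theorem}

\subsection{Discussion and background}

\subsubsection{The dynamics and the point interactions}

The solution of~\eqref{Model} is the expectation of a random unitary evolution. The particle follows $e^{-\ii tH/\lambda}$, and at the times of a Poisson clock with rate $\cR$ its wave function is multiplied by $e^{\ii v\cdot X}$, where $v$ has density $j/\cR$; see~\cite[Appx.~A]{Clark}.

The Hamiltonian in case (A) is constructed in~\cite{GHM} and~\cite[Ch.~III.1]{AGHH}. It is self-adjoint and bounded below. Let $G_z(x)=e^{\ii\sqrt z|x|}/(4\pi|x|)$ with $\im\sqrt z>0$. The resolvent of $H$ has the kernel
\begin{equation}\label{Krein}
G_z(x-x')+\sum_{y,y'\in\Lambda}G_z(x-y)\,(\mathbf M_z^{-1})_{yy'}\,G_z(y'-x'),
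\end{equation}
where $\mathbf M_z$ has diagonal entries $\alpha-\ii\sqrt z/(4\pi)$ and off-diagonal entries $-G_z(y-y')$.

\subsubsection{Heuristics for the exponent and the constant}

At a large momentum $k$, one point interaction scatters isotropically with a cross section close to $4\pi/|k|^2$, whatever the value of $\alpha$. If the scatterers acted independently, a particle with speed $2|k|/\lambda$ would lose its direction at the rate $8\pi\varrho/(\lambda|k|)$. Each coordinate would then gain variance at the rate $|k|^3/(3\pi\lambda\varrho)$. The scattering conserves energy, so $|k|$ should behave as $\sigma^{1/2}|\mathbf B_t|$. This gives the law in Thm.~\ref{Main}.

\subsubsection{Bragg scattering in three dimensions}

The scatterers of a crystal do not act independently. Between two kicks, a particle with momentum of size $K$ crosses about $K$ cells coherently. It is coupled to all the momenta of $k+\Lambda^*$ in a spherical shell of width $1/K$, and there is no uniform asymptotic formula for the number of such points. The errors must also be controlled over about $K^2$ kicks and $K$ scattering events.

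We use the fact that the Hamiltonian and the noise constrain the coherence between $p+\frac n2$ and $p-\frac n2$ in incompatible ways. The Hamiltonian confines it to a neighborhood of the Bragg plane $n\cdot p=0$, while the noise forces it to vary slowly in $p$. This yields a Poincar\'e inequality, and no expansion in the number of collisions is needed. The lattice sums enter through a crude uniform bound and through mean-square bounds, one of which holds on every single cell of momentum space.

\subsubsection{Related limit theorems}

In~\cite{Clark2}, Clark proved a central limit theorem for the quantum particle in the one-dimensional comb. That result requires an adiabatic limit and a large initial momentum, and it covers times over which the speed hardly changes. A classical counterpart of Thm.~\ref{Free} in dimension one is due to Clark and Maes~\cite{CM}. Without a static medium, the growth of the mean square displacement as $t^3$ is studied in~\cite{HKOS}.

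Theorem~\ref{Free} confirms, for the Lindblad dynamics, the conjecture in~\cite[Sect.~2.2.6]{Clark} about continuous potentials. The same passage predicts an intermediate behavior for the Kronig--Penney model after the limit $\lambda\to0$ has been taken. Theorem~\ref{Free} rules this out at every fixed $\lambda$. It says nothing about the opposite order of limits.

Kinetic descriptions of quantum crystals have mostly been sought at low density. Castella~\cite{Castella} and Griffin~\cite{Griffin} obtained linear Boltzmann equations in the presence of damping. Without damping, Griffin and Marklof~\cite{GM} obtained a different process, under a hypothesis on lattice point statistics. In Thm.~\ref{Main} the density is fixed and the number of scattering events diverges.

The use of Hilbert--Schmidt fibers with an accretive generator follows work on noisy tight-binding models~\cite{KS,FS}. The kinetic energy is bounded there and the motion is diffusive. The interplay of a skew-adjoint and a dissipative operator is the theme of hypocoercivity~\cite{Villani}. We also use Nash's decay argument~\cite{Nash} and the method of perturbed test functions~\cite{PSV}.

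\subsubsection{Remaining questions}

For a planar lattice of point interactions, the heuristics above give a scattering rate proportional to $(\log|k|)^{-2}$ and a spatial scale $t\log t$. We have not proved this; the proof of Part (1) of Lem.~\ref{Sums} gives no decay in dimension two. We also do not treat the one-dimensional comb, noises with friction, or the convergence of moments.

\section{Overview for the proofs of Theorems~\ref{Main} and~\ref{Free}}\label{SecOverview}

Both theorems are consistent with changes in the units of length and time, so we take $\lambda=1$ and $\varrho=(2\pi)^{-d}$. Let $\cB$ be a fundamental parallelepiped of $\Lambda^*$ centered at the origin. It has volume one. The sets $\cB_m=m+\cB$, $m\in\Lambda^*$, are called \emph{cells}. In the momentum representation, $L^2(\R^d)$ is the direct integral of the fibers $\ell^2(\phi+\Lambda^*)$ over $\phi\in\cB$, and periodic operators act fiberwise.

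Let $\fH$ be the Hilbert space of kernels $a(k,k')$, defined for $k-k'\in\Lambda^*$, with the norm
\[
\|a\|^2=\int_{\R^d}dk\sum_{k'\in k+\Lambda^*}|a(k,k')|^2 .
\]
Its elements are families of Hilbert--Schmidt operators on the fibers. Inner products are antilinear in the first argument. A function $h\in L^2(\R^d)$ is identified with the diagonal kernel of $h(P)$. A kernel is \emph{odd} if $a(-k,-k')=-a(k,k')$. We use the following notation.
\[
\begin{array}{ll}
a\dg,\ a\od & \text{diagonal and off-diagonal parts of }a\\[1pt]
S_va=e^{\ii v\cdot X}ae^{-\ii v\cdot X} & \text{shift of both momenta by }v\\[1pt]
J=\cR^{-1}\int dv\,j(v)S_v & \text{average over one kick}\\[1pt]
\cE(a)=\la a,(1-J)a\ra & \text{Dirichlet form of the noise}\\[1pt]
H_\xi=e^{-\ii\xi\cdot X}He^{\ii\xi\cdot X} & \text{boosted Hamiltonian}\\[1pt]
\cA_\xi a=\ii(H_\xi a-aH) & \text{skew-adjoint operator on }\fH,\text{ with }\cA:=\cA_0\\[1pt]
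N_\xi(a)=\cE(a)^{1/2}+\|\cA_\xi a\| & \text{seminorm on }\mathrm D(\cA_\xi),\text{ with }N:=N_0\\[1pt]
T=\cR(\cR-\cA)^{-1} & \text{Heisenberg evolution averaged up to the next kick}\\[1pt]
\varphi_K(k)=\varphi(k/K) & \text{test function on the momentum scale }K\\[1pt]
r(k)=(\pi^2|k|)^{-1} & \text{scattering rate in case (A)}\\[1pt]
\gamma & \tfrac54\text{ in case (A) and }\tfrac32\text{ in case (B)}
\end{array}
\]
We write $\la k\ra=(1+|k|^2)^{1/2}$. Constants $c,C>0$ may depend on the model, the initial state, $\zeta$, and fixed test functions. The number $K_0$ is a sufficiently large constant.

The two propositions below contain the quantum mechanical part of the argument.

\begin{proposition}[Poincar\'e inequalities]\label{Poincare}
Let $w\in\mathrm D(\cA)$.
\begin{enumerate}
\item In case (A), $\|w\od\|\leq CN(w)+C\|\la k\ra^{-3/4}w\dg\|$.
\item In case (A), if $w$ is odd, then $\|\la k\ra^{-1/2}w\dg\|\leq CN(w)$.
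\item In case (B), $\|w\od\|\leq CN(w)$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Scattering rates]\label{Rates}
Let $\varphi\in C_c^\infty(\R^d)$. The following hold as $K\to\infty$, uniformly in $w\in\mathrm D(\cA)$.
\begin{enumerate}
\item In case (A), suppose that $\varphi$ vanishes near $0$ and has mean zero on every sphere centered at $0$. Then $\|(1-T)\varphi_K\|\leq CK$ and
\[
\big|\cR\la(1-T)\varphi_K,Jw\ra-\la r\varphi_K,w\ra\big|\leq o(K)\big(N(w)+\|\la k\ra^{-1/2}w\dg\|\big).
\]
\item In case (B), $\|\cA\varphi_K\|\leq CK^{d/2}$ and $|\la\cA\varphi_K,w\ra|\leq o(K^{d/2-1})N(w)$.
\end{enumerate}
\end{proposition}

The dynamics is linear and contracts the trace norm. We may therefore assume that $\rho_0=|\psi\ra\la\psi|$, where $\psi$ has bounded energy and the norms of its fibers $\psi_\phi$ are bounded. For $\xi\in\R^d$, define $u(t)\in\fH$ from the momentum kernel of $\rho_t$ by $u(t)(k,k')=\rho_t(k+\xi,k')$. For bounded $a\in\fH$,
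\begin{equation}\label{Pairing}
\la a,u(t)\ra=\Tr[a^*e^{-\ii\xi\cdot X}\rho_t],\qquad |\la a,u(t)\ra|\leq\|a\|\op,\qquad \|u(t)\dg\|_{L^1}\leq1 .
\end{equation}
By~\eqref{Model}, $u(t)=e^{-t\mathcal G_\xi}u(0)$ for $\mathcal G_\xi=\cA_\xi+\cR(1-J)$. It is convenient to randomize the time slightly. Put $u_0=u(0)$ and, for integers $l\geq1$,
\begin{equation}\label{Euler}
u_l=(1+\mathcal G_\xi)^{-l}u_0=\int_0^\infty dt\,\frac{t^{l-1}e^{-t}}{(l-1)!}\,u(t).
\end{equation}
Then~\eqref{Pairing} holds for $u_l$ and the correspondingly averaged state. In particular, $\chi_l(\xi):=\int dk\,u_l\dg(k)$ is a characteristic function.

\begin{lemma}[Decay]\label{Decay}
For all $\xi$ and $l\geq1$, we have $\|u_l\|^2+\sum_{l'>l}N_\xi(u_{l'})^2\leq Cl^{-d/2}$.
\end{lemma}

Fix $F_0\in C_c^\infty(\R)$ with $0\leq F_0\leq1$ and $F_0=1$ on $[-1,1]$.

\begin{lemma}[Continuity in time]\label{Time}
Let $K\geq K_0$, let $F\in C_c^\infty(\R)$ be real, and put $\Phi(u)=\la F(H/K^2),u\ra$.
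\begin{enumerate}
\item If $|\xi|\leq K^{-2}$, then
\[
|\Phi(u(t))-\Phi(u(t'))|\leq C|t-t'|(K^{-2}+|\xi|K)+C|\xi|/K .
\]
The same bound holds for $u_l,u_{l'}$, with $|l-l'|$ in place of $|t-t'|$.
\item In case (A), if $|\xi|\leq K^{-2}$ and $1\leq l\leq l'\leq l+K^2$, then
\[
|\Phi(u_{l'})-\Phi(u_l)|\leq C(l'-l)K^{-2}+C|\xi|K^3(l'-l)^{1/2}l^{-3/4}+C|\xi|/K .
\]
\item We have $1-\Tr[F_0(H/K^2)\rho_t]\leq Ct/K^2$. For all $\xi$ and $l\geq1$,
\[
\big|\la F_0(H/K^2),u_l\ra-\chi_1(\xi)\big|\leq C\sqrt l/K+C(|\xi|l^\gamma)^{1/4}.
\]
\end{enumerate}
\end{lemma}

Now fix $\zeta\in\R^d$, take $\xi=K^{-2\gamma}\zeta$, and define
\[
\mu^K_s(p)=K^d\,u\dg_{\lceil K^2s\rceil}(Kp),\qquad s>0 .
\]
Lemma~\ref{Decay} gives $\|\mu_s^K\|_{L^2}\leq Cs^{-d/4}$. Hence the family $\mu^K$ is weakly precompact in $L^2_{\rm loc}\big((0,\infty);L^2(\R^d)\big)$.

\begin{lemma}[Limit equation]\label{Equation}
Every weak limit point $\mu$ of $\mu^K$ as $K\to\infty$ satisfies $\partial_s\mu=\cL\mu$ in distributions on $(0,\infty)\times\R^d$, where
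\[
\cL=\frac\sigma2\nabla^2-\frac{4\pi^2}{3}|\zeta|^2|p|^3\ \text{ in case (A)},\qquad
\cL=\frac12\nabla\cdot\Sigma\nabla-2\ii\zeta\cdot p\ \text{ in case (B)}.
\]
\end{lemma}

\begin{proof}[Proof of Thms.~\ref{Main} and~\ref{Free}]
Put $K=\sqrt t$, and pass to a subsequence along which $\mu^K$ converges weakly to some $\mu$. In both cases $C_c^\infty$ is a core for $\cL^*$. This is standard for a Schr\"odinger operator with a nonnegative continuous potential, and in case (B) the semigroup preserves the Schwartz space. Mollifying in time, we obtain from Lem.~\ref{Equation} that $\mu$ has a continuous version with $\mu_s=e^{(s-s')\cL}\mu_{s'}$ for $0<s'<s$. By~\eqref{Pairing}, $\|\mu_s\|_{L^1}\leq1$.

Let $F\in C_c^\infty(\R)$ be real. By Lem.~\ref{Calculus} of the appendix, $\|F(H/K^2)-F(P^2/K^2)\|=o(K^{d/2})$. With Lem.~\ref{Decay}, this gives
\begin{equation}\label{Pointwise}
\Phi(u_{\lceil K^2s\rceil})\longrightarrow\int dp\,F(|p|^2)\mu_s(p)
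\end{equation}
weakly in $s$. The left side is asymptotically equicontinuous on compact subsets of $(0,\infty)$, by Part (2) of Lem.~\ref{Time} in case (A) and by Part (1) in case (B). Thus~\eqref{Pointwise} holds for every $s>0$.

Apply~\eqref{Pointwise} to $F=F_0(\cdot/\sqrt s)$, and use Part (3) of Lem.~\ref{Time} with $Ks^{1/4}$ in place of $K$. Since $\chi_1(\xi)\to1$,
\[
\Big|\int dp\,F_0(|p|^2/\sqrt s)\,\mu_s(p)-1\Big|\leq Cs^{1/4},\qquad 0<s\leq1 .
\]
Together with $\|\mu_s\|_{L^1}\leq1$, this shows that, as $s\to0$, the mass of $|\mu_s|$ concentrates at the origin and $\int\mu_s\to1$.

Write $\cL$ as the generator of a Brownian motion $\mathbf W$ minus a potential $\mathsf v$. By the Feynman--Kac formula,
\[
\int dp\,F(|p|^2)\mu_1(p)=\int dp\,\mu_s(p)\,\mathbb E\Big[F(|p+\mathbf W_{1-s}|^2)\,e^{-\int_0^{1-s}ds'\,\mathsf v(p+\mathbf W_{s'})}\Big].
\]
The expectation is bounded and jointly continuous in $(s,p)$. Letting $s\to0$ identifies the left side as
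\begin{equation}\label{FK}
\mathbb E\Big[F(|\mathbf W_1|^2)\,e^{-\int_0^1ds\,\mathsf v(\mathbf W_s)}\Big],
\end{equation}
which does not depend on the subsequence.

The density in~\eqref{Euler} has mean and variance $l$. By Part (1) of Lem.~\ref{Time}, it follows that $\Phi(u(t))-\Phi(u_{\lceil t\rceil})=O(K^{-1}+|\xi|K^2)$, which tends to zero. Therefore $\Tr[F(H/t)e^{-\ii t^{-\gamma}\zeta\cdot X}\rho_t]$ converges to~\eqref{FK}. This extends to bounded continuous $F$, by the first bound in Part (3) of Lem.~\ref{Time} and the inequality
\begin{equation}\label{CS}
\big|\Tr[F(H/K^2)e^{-\ii\xi\cdot X}\rho]\big|^2\leq\Tr\big[|F|^2(H/K^2)\rho\big].
\end{equation}
In case (A), formula~\eqref{FK} is the asserted limit, because $\vartheta=8\pi^2\sigma^{3/2}/3$ in our units. In case (B), the variable $2\int_0^1ds\,\mathbf W_s$ has covariance $\frac43\Sigma$. Taking $F=1$ and applying L\'evy's continuity theorem completes the proof.
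\end{proof}

\section{The noise and the Bragg planes}\label{SecNoise}

Since $j$ is a density, $\int dv\,j(v)(1-\cos v\cdot y)\geq c\min(1,|y|^2)$. A cutoff in the Fourier variable $y$ therefore splits any $f\in L^2(\R^d)$ as
\begin{equation}\label{Split}
f=f_1+f_2,\qquad \|\nabla f_1\|^2+\|f_2\|^2\leq C\cE(f).
\end{equation}
Let $f^\flat$ be the function that equals, on each cell $\cB_m$, the average $f_m^\flat$ of $f$ over that cell. The usual inequalities for $f_1$, including that of Hardy, give
\begin{gather}
\|f(\cdot+v)-f\|^2\leq C\la v\ra^2\cE(f),\qquad \|f-f^\flat\|^2\leq C\cE(f),\label{Shift}\\
\|\la k\ra^{-1}f\|^2\leq C\cE(f)\quad\text{when }d=3.\label{Hardy}
\end{gather}
A cutoff at $|y|=\epsilon\leq1$ gives Nash's inequality
\begin{equation}\label{Nash}
\|f\|^2\leq C\epsilon^{-2}\cE(f)+C\epsilon^d\|f\|_{L^1}^2 .
\end{equation}
If $\omega\geq0$ is bounded and $\int_{\cB_m}\omega\leq C\la m\ra^{-2\beta}$, then comparing $f$ with $f^\flat$ shows that
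\begin{equation}\label{Weight}
\|\omega^{1/2}f\|^2\leq C\cE(f)+C\|\la k\ra^{-\beta}f\|^2 .
\end{equation}

For a pair $(k,k')$, write
\[
n=k-k',\qquad p=\tfrac12(k+k'),\qquad \Delta=|k|^2-|k'|^2=2n\cdot p .
\]
The operator $J$ is a convolution in $p$ for each $n$ separately, and $\cE(a)$ is the sum over $n$ of the corresponding forms. Let
\[
\sF_L=\{(k,k'):n\neq0,\ |\Delta|\geq L|n|\}.
\]
For fixed $n\neq0$, the complement of $\sF_L$ is a slab of width $L$ in the variable $p$. Translation by $Ln/|n|$ moves this slab into $\sF_L$. By~\eqref{Shift},
\begin{equation}\label{Slab}
\|a\od\|\leq2\|1_{\sF_L}a\|+C\la L\ra\cE(a)^{1/2},\qquad a\in\fH .
\end{equation}

In dyadic decompositions of a lattice, $R$ runs over the numbers $2^iR_0$, $i\geq0$, where $R_0$ is the length of a shortest nonzero vector. The notation $|n|\sim R$ means $R\leq|n|<2R$. For all $k$ and $Y\geq0$,
\begin{equation}\label{Count}
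\#\{k':|n|\sim R,\ |\Delta|\leq Y\}\leq CR^{d-1}(1+Y/R).
\end{equation}
Indeed, $|k|+|k'|\geq|n|$, so these points lie in a ball of radius $2R$ and within distance $Y/R$ of a sphere. A comparison of volumes gives~\eqref{Count}.

\section{Scattering from the lattice of point interactions}\label{SecPoint}

This section concerns case (A). We put $\eta=\cR/2$, and $z$ denotes $E+\ii\eta$ with $E\in\R$ unless another value is specified. On the fiber over $\phi$, let $e_k$ be the standard basis and let $g_z(k)=(|k|^2-z)^{-1}$. The Fourier transform of~\eqref{Krein} shows that $\sR_z=(H-z)^{-1}$ acts as
\begin{equation}\label{Fiber}
\sR_ze_k=g_z(k)\big(e_k+\tau(z)g_z\big),
\end{equation}
where $\tau=1/\Gamma$ and
\[
\Gamma(z)=(2\pi)^3\alpha-2\pi^2\ii\sqrt z-Z(z,\phi),\qquad
Z(z,\phi)=2\pi^2\sum_{x\in\Lambda\setminus\{0\}}\frac{e^{\ii\sqrt z|x|+\ii\phi\cdot x}}{|x|}.
\]
We often suppress $\phi$, on which these functions depend periodically. By Poisson summation,
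\begin{equation}\label{Gram}
\Gamma(z')-\overline{\Gamma(z)}=-(z'-\bar z)\la g_z,g_{z'}\ra
\end{equation}
for all $z,z'$ in the upper half-plane. In particular, $-\im\Gamma=\eta\|g_z\|^2$ and $\im\tau=\eta|\tau|^2\|g_z\|^2$ at $z=E+\ii\eta$.

\subsection{Lattice sums}

\begin{lemma}\label{Sums}\text{ }
\begin{enumerate}
\item For all $E$ and $\phi$, we have $|\tau(z)|\leq C\la E\ra^{-1/4}$.
\item For $E\geq1$, we have $\int_\cB d\phi\,|Z(z,\phi)|^2\leq C\sqrt E$.
\item If $m\in\Lambda^*$, $K=|m|\geq K_0$ and $|s|\leq K$, then $\int_{\cB_m}dk\,|Z(|k|^2+s+\ii\eta,k)|^2\leq CK\log K$.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent Part (1): The triangle inequality gives $|Z(z',\phi)|\leq C(\im\sqrt{z'})^{-2}$ for every $z'$. This settles the case of large negative $E$. For bounded $E$, use $|\Gamma|\geq\eta\|g_z\|^2\geq c$.

For large positive $E$, take $z'=E+\ii\eta'$ with $\eta'=C_1E^{1/4}$. Then $|Z(z',\phi)|\leq CC_1^{-2}\sqrt E$. If $C_1$ is large, it follows that $\eta'\|g_{z'}\|^2=-\im\Gamma(z')\geq\sqrt E$. Since $\|g_z\|\geq\|g_{z'}\|$, we conclude that $|\Gamma(z)|\geq\eta\sqrt E/\eta'=cE^{1/4}$.

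\medskip
\noindent Part (2): By Parseval's identity, the integral is at most $C\sum_{x\neq0}|x|^{-2}e^{-c|x|/\sqrt E}\leq C\sqrt E$.

\medskip
\noindent Part (3): Put $\mathbf e=m/K$ and $\kappa(k)=(|k|^2+s+\ii\eta)^{1/2}$. On a ball of fixed radius around $m$, we have $\im\kappa\geq c/K$, and every derivative of positive order of $\kappa(k)-\mathbf e\cdot k$ is $O(1/K)$. Hence
\[
e^{\ii\kappa(k)|x|+\ii k\cdot x}=A_x(k)\,e^{\ii k\cdot\theta(x)},\qquad \theta(x)=x+|x|\mathbf e,\qquad |\partial^\beta A_x|\leq C_\beta e^{-c|x|/K}.
\]
Let $Z_R$ be the part of the sum with $|x|\sim R$. Insert a smooth cutoff that equals one on $\cB_m$, expand the square, and integrate by parts. This gives
\[
\int_{\cB_m}|Z_R|^2\leq CR^{-2}e^{-cR/K}\sum_{|x|,|x'|\sim R}\la\theta(x)-\theta(x')\ra^{-4}.
\]
Partition $\R^3$ into unit cubes. By the Cauchy--Schwarz inequality, the double sum is at most $C$ times the number of pairs for which $\theta(x)$ and $\theta(x')$ lie in the same cube.

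For such a pair, write $x=y\mathbf e+x_\perp$, $x'=y'\mathbf e+x'_\perp$ and $b=|x_\perp|$. Then $|x_\perp-x'_\perp|\leq2$, and the values of the function $y\mapsto y+\sqrt{y^2+b^2}$ at $y$ and $y'$ differ by at most $4$. The derivative of this function is at least $b^2/(16R^2)$ on $[-2R,2R]$. Thus there are at most $CR^2\la b\ra^{-2}$ choices of $x'$ for a given $x$. Summing over $x$ bounds the number of pairs by $CR^3\log(2+R)$. Therefore
\[
\|Z\|_{L^2(\cB_m)}\leq C\sum_Re^{-cR/K}\big(R\log(2+R)\big)^{1/2}\leq C(K\log K)^{1/2}.\qedhere
\]
\end{proof}

Plancherel's theorem in the time variable gives
\begin{equation}\label{TFormula}
(Ta)(k,k')=\frac\eta\pi\int dE\,\la\sR_ze_k,a\,\sR_ze_{k'}\ra .
\end{equation}
Define
\begin{gather*}
\Pi(k,k')=\frac\eta\pi\int dE\,|\tau|^2|g_z(k)|^2|g_z(k')|^2,\\
\nu(k)=\cR\sum_{k'}\Pi(k,k')=\frac{2\eta}\pi\int dE\,|g_z(k)|^2\im\tau,\qquad
\omega(k)=\int dE\,\la E\ra^{1/8}|\tau|^2|g_z(k)|^2 .
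\end{gather*}
For a function $h$, formulas~\eqref{Fiber} and~\eqref{TFormula} express $(Th)\dg(k)$ as an average of the values $h(k')$, with weight $\Pi(k,k')$ when $k'\neq k$. Also $(1-T)^*(1-T)=1-\frac12(T+T^*)$, because $\cA$ is skew-adjoint. Hence
\begin{align}
\big((1-T)h\big)\dg(k)&=\sum_{k'}\Pi(k,k')\big(h(k)-h(k')\big),\label{Markov}\\
\|(1-T)h\|^2&=\frac12\int dk\sum_{k'}\Pi(k,k')|h(k)-h(k')|^2.\label{Dirichlet}
\end{align}

\begin{lemma}\label{Cells}
The functions $\nu$ and $\omega$ are bounded. For $K=|m|\geq K_0$,
\[
\int_{\cB_m}|\nu-r|\leq CK^{-3/2}\log K,\qquad \int_{\cB_m}\omega\leq CK^{-3/2}.
\]
\end{lemma}

\begin{proof}
With $E=|k|^2+s$, the function $\frac\eta\pi|g_z(k)|^2$ is a Cauchy probability density in $s$. Boundedness follows from Part (1) of Lem.~\ref{Sums}.

Let $k\in\cB_m$ and $\tau_0=\ii/(2\pi^2K)$, so that $r(k)=2\im\tau_0+O(K^{-2})$. For $|s|\leq K$ we have $\Gamma=\tau_0^{-1}-Z+O(1)$, and so $|\tau-\tau_0|\leq C|\tau|\la Z\ra/K$. Start from $|\tau|\leq CK^{-1/2}$ and apply this inequality twice:
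\[
|\tau|\leq CK^{-1}+CK^{-3/2}\la Z\ra,\qquad |\tau-\tau_0|\leq CK^{-2}\la Z\ra+CK^{-5/2}\la Z\ra^2 .
\]
By Part (3) of Lem.~\ref{Sums}, this range of $s$ contributes $O(K^{-3/2}\log K)$ to the first integral and $O(K^{-7/4}\log K)$ to the second.

The range $K<|s|\leq K^2/2$ has probability $O(1/K)$, and there $|\tau|\leq CK^{-1/2}$. The remaining range has probability $O(K^{-2})$, and the integrands are bounded. Both contribute $O(K^{-3/2})$.
\end{proof}

\subsection{Coherences away from the Bragg planes}

\begin{lemma}\label{Far}
Let $L>0$ and $\epsilon_L=L^{-1/2}+L^{-1}$. For $a\in\fH$ and $f\in L^2(\R^3)$,
\[
\|1_{\sF_L}Ta\|\leq C\epsilon_L\|a\|,\qquad \|1_{\sF_L}Tf\|\leq C\epsilon_L\|\omega^{1/2}f\| .
\]
\end{lemma}

\begin{proof}
We work on one fiber, with constants independent of $\phi$, and we put $v_z=\tau(z)g_z$.

\medskip
\noindent(i). We first show that
\begin{equation}\label{Smooth}
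\int dE\,\la E\ra^{1/8}\|av_z\|^2\leq C\|a\|_{\rm HS}^2 .
\end{equation}
It suffices that the Gram kernel of the vectors $\la E\ra^{1/16}v_z$ define a bounded operator on $L^2(\R)$. By~\eqref{Gram}, this kernel is
\[
\la E\ra^{1/16}\,\frac{\tau(z')-\overline{\tau(z)}}{E'-E+2\ii\eta}\,\la E'\ra^{1/16}.
\]
The function $\la E\ra^{1/8}\tau$ is bounded, by Lem.~\ref{Sums}. Convolution with $(E\pm2\ii\eta)^{-1}$ is bounded on $L^2$ with either of the $A_2$ weights $\la E\ra^{\pm1/8}$; see~\cite[Ch.~V]{Stein}. This proves~\eqref{Smooth}. For $a=f$, the left side of~\eqref{Smooth} equals $\sum_k\omega(k)|f(k)|^2$.

\medskip
\noindent(ii). Define $b_a(k)=\frac\eta\pi\int dE\,\la\sR_ze_k,av_z\ra$. We claim that
\begin{equation}\label{Charge}
\sum_k\la k\ra^{1/8}|b_a(k)|^2\leq C\int dE\,\la E\ra^{1/8}\|av_z\|^2 .
\end{equation}
By duality and the Cauchy--Schwarz inequality, it suffices to show, for finitely supported $\psi$, that
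\[
\int dE\,\la E\ra^{-1/8}\|\sR_z\psi\|^2\leq C\la\psi,(H+K_0^2)^{-1/8}\psi\ra\leq C\|\la k\ra^{-1/16}\psi\|^2 .
\]
The first inequality follows from the spectral theorem. For the second, write
\[
(H+K_0^2)^{-1/8}=c\int_{K_0^2}^\infty dy\,(y-K_0^2)^{-1/8}\,\sR_{-y}
\]
and use~\eqref{Fiber}. The free resolvent contributes $(|k|^2+K_0^2)^{-1/8}$. For the rank-one term, we have $|\tau(-y)|\leq Cy^{-1/2}$ and $|\la g_{-y},\psi\ra|^2\leq Cy^{-7/16}\|\la k\ra^{-1/16}\psi\|^2$. The resulting integral converges, since $\frac18+\frac12+\frac7{16}>1$.

\medskip
\noindent(iii). Multiply~\eqref{TFormula} by $\Delta+2\ii\eta=(|k|^2-\bar z)-(|k'|^2-z)$. By~\eqref{Fiber}, the integrand becomes
\[
\la e_k+v_z,a\sR_ze_{k'}\ra-\la\sR_ze_k,a(e_{k'}+v_z)\ra .
\]
Since $\int_{-M}^MdE\,\sR_z\to\ii\pi$ strongly as $M\to\infty$, we obtain
\begin{equation}\label{Identity}
(Ta)(k,k')=\frac{2\ii\eta\,a(k,k')+\overline{b_{a^*}(k')}-b_a(k)}{\Delta+2\ii\eta}.
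\end{equation}

\medskip
\noindent(iv). Finally,
\begin{equation}\label{FarSum}
\sum_{k'}1_{\sF_L}(k,k')\,\Delta^{-2}\leq C\epsilon_L^2\log(2+|k|).
\end{equation}
Indeed, applying~\eqref{Count} with $Y=2^iLR$ and summing over $i$ bounds the contribution of each shell $|n|\sim R$ by $C\epsilon_L^2$. For $|n|\geq4|k|$ we have $|\Delta|\geq|n|^2/2$, so all such terms together contribute at most $\sum_n\min(L^{-2}|n|^{-2},4|n|^{-4})\leq C/L$.

Insert \eqref{Smooth}, \eqref{Charge} and \eqref{FarSum} into~\eqref{Identity}, using~\eqref{FarSum} also with $k$ and $k'$ exchanged. Integration over $\phi$ gives the lemma.
\end{proof}

\subsection{Proof of Parts (1) and (2) of Proposition~\ref{Poincare}}

\begin{proof}
\noindent Part (1): Put $f=w\dg$. Then $w=T(f+a)$ for $a=w\od-\cR^{-1}\cA w$. By~\eqref{Slab} and Lem.~\ref{Far},
\[
\|w\od\|\leq C\epsilon_L\big(\|w\od\|+\|\cA w\|+\|\omega^{1/2}f\|\big)+C\la L\ra\cE(w)^{1/2}.
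\]
Fix $L$ so large that the first term can be absorbed on the left. Then apply~\eqref{Weight} and Lem.~\ref{Cells}.

\medskip
\noindent Part (2): We first prove that every odd function $f$ satisfies
\begin{equation}\label{Gap}
\|\la k\ra^{-1/2}f\|^2\leq C\|(1-T)f\|^2+C\cE(f).
\end{equation}
By~\eqref{Dirichlet},
\[
\|(1-T)f^\flat\|^2=\frac12\sum_{m,m'}\mathsf c(m,m')|f^\flat_m-f^\flat_{m'}|^2,\qquad \mathsf c(m,m')=\int_\cB d\phi\,\Pi(m+\phi,m'+\phi).
\]
Fix a small $\epsilon>0$, let $K=|m|$ be large, and consider the set
\[
\mathcal S_m=\big\{m'\in\Lambda^*:\ \big||m'|^2-K^2\big|\leq\epsilon^{3/2}K,\ \ |m'-m|\geq\epsilon K,\ \ |m'+m|\geq\epsilon K\big\}.
\]
The number of points of $\Lambda^*$ in a centered ball of radius $R$ is $\frac{4\pi}3R^3+O(R^{3/2})$, by the theorem of Landau and Hlawka~\cite{Hlawka}. So the first condition selects $4\pi\epsilon^{3/2}K^2+O(K^{3/2})$ points. The other two remove at most $C\epsilon^2K^2$. Hence $\#\mathcal S_m\geq cK^2$.

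Let $E=|m+\phi|^2+s$ with $|s|\leq1$. When $|Z|\leq K$, we have $|\tau|\geq c/K$. Thus $\mathsf c(m,m')\geq cK^{-2}\big(I(m')-I'(m')\big)$, where
\[
I(m')=\int_\cB d\phi\int_{-1}^1ds\,|g_z(m'+\phi)|^2
\]
and $I'(m')$ is the same integral restricted to $|Z|>K$.

For $m'\in\mathcal S_m$, the plane $\{\phi:|m+\phi|=|m'+\phi|\}$ passes within distance $\epsilon^{1/2}$ of the center of $\cB$. The integrand is bounded below on a slab of width $c/K$ around this plane, so $I(m')\geq c/K$. When $|Z|>K$, we have $\|g_z\|^2\leq|\Gamma|/\eta\leq C|Z|^2/K$. Part (3) of Lem.~\ref{Sums} then gives $\sum_{m'}I'(m')\leq C\log K$. It follows that $\mathsf c(m,m')\geq cK^{-3}$ for all but $O(K\log K)$ points $m'\in\mathcal S_m$.

The same is true with $-m$ in place of $m$, so both bounds hold for at least $cK^2$ points $m'$. Since $f$ is odd,
\[
2|f^\flat_m|^2\leq|f^\flat_m-f^\flat_{m'}|^2+|f^\flat_{-m}-f^\flat_{m'}|^2 .
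\]
Averaging over those $m'$ yields
\[
|m|^{-1}|f^\flat_m|^2\leq C\sum_\pm\sum_{m'}\mathsf c(\pm m,m')|f^\flat_{\pm m}-f^\flat_{m'}|^2 .
\]
Sum over the large $m$, and treat the finitely many remaining cells by~\eqref{Hardy}. With~\eqref{Shift} and $\|1-T\|\leq1$, this proves~\eqref{Gap}.

Now let $w$ be odd and $f=w\dg$. Since $1-T=-\cR^{-1}T\cA$, we have $\|(1-T)f\|\leq C\|\cA w\|+\|w\od\|$. By~\eqref{Gap} and Part (1),
\[
\|\la k\ra^{-1/2}f\|\leq CN(w)+C\|\la k\ra^{-3/4}f\|\leq CN(w)+C\|\la k\ra^{-1/2}f\|^{1/2}\|\la k\ra^{-1}f\|^{1/2}.
\]
The result follows from~\eqref{Hardy}.
\end{proof}

\subsection{Proof of Part (1) of Proposition~\ref{Rates}}

\begin{proof}
Put $h=\varphi_K$, $f=Jw\dg$ and $\mathcal N=N(w)+\|\la k\ra^{-1/2}w\dg\|$. We have $\|f-w\dg\|\leq C\mathcal N$. By Prop.~\ref{Poincare}, Lem.~\ref{Cells} and~\eqref{Weight},
\begin{equation}\label{NBounds}
\|w\od\|+\|\nu^{1/2}f\|+\|\la k\ra^{-1/2}f\|\leq C\mathcal N .
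\end{equation}
Formula~\eqref{Dirichlet} gives $\|(1-T)h\|^2\leq C\int\nu|h|^2\leq CK^2$, which is the first assertion. By~\eqref{Markov},
\[
\cR\la(1-T)h,Jw\ra=-\cR\la J(Th)\od,w\od\ra+\la\nu h,f\ra-\cR\int dk\,f(k)\sum_{k'}\Pi(k,k')\overline{h(k')}.
\]
We treat the three terms in order.

\medskip
\noindent(i). Let $\delta(L)^2$ be the supremum of $\cR^{-1}\int j$ over all slabs of width $L$. Since $j$ is integrable, $\delta(L)\to0$ as $L\to0$. By the Cauchy--Schwarz inequality, $J$ has norm at most $\delta(L)$ on functions supported in such a slab. Lemmas~\ref{Cells} and~\ref{Far} now give
\[
\|J(Th)\od\|\leq\delta(L)\|(1-T)h\|+C\epsilon_L\|\omega^{1/2}h\|\leq C\delta(L)K+C\epsilon_LK^{3/4}.
\]
Since $L$ is arbitrary, the first term is $o(K)\mathcal N$.

\medskip
\noindent(ii). Apply the Cauchy--Schwarz inequality on the support of $h$ with the weight $|\nu-r|$. By Lem.~\ref{Cells} and~\eqref{NBounds},
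\[
|\la(\nu-r)h,f\ra|\leq C(K^{3/2}\log K)^{1/2}\mathcal N .
\]
Also $|\la rh,f-w\dg\ra|\leq CK^{1/2}\mathcal N$. Hence the second term is $\la rh,w\ra+o(K)\mathcal N$.

\medskip
\noindent(iii). Let $M(E,\phi)=\sum_kh(k)|g_z(k)|^2$. The third term is a constant multiple of
\[
\int dE\int_\cB d\phi\,|\tau|^2\,\overline M\sum_k|g_z(k)|^2f(k).
\]
Two applications of the Cauchy--Schwarz inequality bound it by $C\|\nu^{1/2}f\|\,(\iint|\tau M|^2)^{1/2}$. It therefore suffices to prove
\begin{equation}\label{Gain}
\int dE\int_\cB d\phi\,|\tau M|^2\leq CK .
\end{equation}
Choose $c_0>0$ such that $2c_0\leq|p|^2\leq(2c_0)^{-1}$ on the support of $\varphi$. When $E/K^2\notin[c_0,c_0^{-1}]$, we have $|M|\leq CK^3(K^2+|E|)^{-2}$. These energies contribute $O(1)$.

For the other energies, consider the Fourier coefficients of $M(E,\cdot)$:
\[
M_x=\int dk\,h(k)|g_z(k)|^2e^{-\ii k\cdot x},\qquad x\in\Lambda .
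\]
We have $M_0=0$, because $h$ has zero spherical means. For $x\neq0$, use polar coordinates around $x$ and integrate by parts twice in the cosine of the polar angle. The remainder is $O(K^{-1}|x|^{-2})$. The leading terms are constant multiples of
\[
\frac1{|x|}\int_0^\infty d\kappa\,e^{\mp\ii\kappa|x|}\,\frac{\kappa\,h(\pm\kappa x/|x|)}{|\kappa^2-z|^2}.
\]
The amplitude has $L^1$ norm $O(1)$ and total variation $O(K)$. Hence $|M_x|\leq C|x|^{-1}\min(1,K/|x|)$, and Parseval's identity gives $\int_\cB|M|^2\leq CK$.

Where $|Z|\leq\sqrt E$, we have $|\tau|\leq C/K$. The complementary set of $\phi$ has measure $O(1/K)$, by Part (2) of Lem.~\ref{Sums}, and on it we use $|\tau M|\leq C|\tau|\|g_z\|^2\leq C$. Thus $\int_\cB|\tau M|^2\leq C/K$. Integration over $E$ gives~\eqref{Gain}.
\end{proof}

\section{Scattering from periodic potentials}\label{SecPot}

This section concerns case (B). Note that $2\varsigma<1$. Plane waves belong to the domains of the fiber Hamiltonians, so every $w\in\mathrm D(\cA)$ satisfies, entry by entry,
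\begin{equation}\label{Entry}
\Delta\,w=-\ii\cA w-[V,w\od]-[V,f],\qquad f=w\dg .
\end{equation}
Here $[V,f](k,k')=\hat V_n(f(k')-f(k))$.

Let $I$ be a finite subset of a fiber. The inequalities of H\"older and Hausdorff--Young give $\|V1_I\|\op=\|1_IV\|\op\leq C(\#I)^{1/q}$. Apply this to each column of $Va$ and each row of $aV$. For the set $\Omega_{R,Y}=\{|n|\sim R,\ |\Delta|\leq2Y\}$, we obtain from~\eqref{Count} that
\begin{equation}\label{Block}
\|1_{\Omega_{R,Y}}[V,a]\|\leq CR^{2\varsigma}(1+Y/R)^{1/q}\|a\|,\qquad a\in\fH .
\end{equation}

\begin{proof}[Proof of Part (3) of Prop.~\ref{Poincare}]
Let $L\geq1$, and divide~\eqref{Entry} by $\Delta$ on $\sF_L$. The first term has norm at most $C\|\cA w\|$. The third has norm at most $C\cE(f)^{1/2}$, by~\eqref{Shift} and $\sum_n|\hat V_n|^2<\infty$. By~\eqref{Block}, the second has norm at most
\[
C\sum_R\sum_{i\geq0}(2^iLR)^{-1}R^{2\varsigma}(2^iL)^{1/q}\|w\od\|\leq CL^{-1/2}\|w\od\| .
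\]
Insert these bounds into~\eqref{Slab} and take $L$ large.
\end{proof}

\begin{proof}[Proof of Part (2) of Prop.~\ref{Rates}]
For $h=\varphi_K$ we have $\cA h=\ii[V,h]$, which gives the first assertion. Define
\[
\varepsilon_R^2=\min(R/K,K/R)\,R^{2\varsigma}\sum_{|n|\sim R}|\hat V_n|^2 .
\]
The assumption on $V$ implies that $\sum_R\varepsilon_R\to0$ as $K\to\infty$. For fixed $n$, the difference $h(k')-h(k)$ is $O(\min(1,|n|/K))$, and it is supported in two balls of radius $O(K)$. Hence
\[
\|1_{\Omega_{R,Y}}[V,h]\|\leq CK^{d/2-1}Y^{1/2}R^{-\varsigma}\varepsilon_R .
\]

Let $y=|n|^{2\varsigma}$, and define the off-diagonal kernel $b=[V,h]/(\Delta+\ii y)$. For $Y=2^iR^{2\varsigma}$, $i\geq0$, let $b_{R,Y}$ be its restriction to the set where $|n|\sim R$ and $Y\leq|\Delta|+R^{2\varsigma}<2Y$. Then $\|b_{R,Y}\|\leq CK^{d/2-1}2^{-i/2}R^{-2\varsigma}\varepsilon_R$ and $1+Y/R\leq C2^i$. Since $q>2$,
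\begin{equation}\label{Corrector}
\sum_{R,Y}R^{2\varsigma}(1+Y/R)^{1/q}\|b_{R,Y}\|\leq CK^{d/2-1}\sum_R\varepsilon_R=o(K^{d/2-1}).
\end{equation}
By~\eqref{Entry},
\[
\la[V,h],w\ra=\la\ii yb,w\od\ra-\ii\la b,\cA w\ra-\la b,[V,w\od]\ra-\la b,[V,f]\ra .
\]
The first three terms are $o(K^{d/2-1})N(w)$, by~\eqref{Block}, \eqref{Corrector} and Part (3) of Prop.~\ref{Poincare}.

The last term requires a cancellation. The entrywise product of $\overline{[V,h]}$ and $[V,f]$ is symmetric in $(k,k')$, whereas $\Delta$ is antisymmetric. We may therefore replace the factor $(\Delta-\ii y)^{-1}$ by $\ii y/(\Delta^2+y^2)$. This bounds the term by
\[
C\sum_{R,Y}R^{2\varsigma}Y^{-1}\|b_{R,Y}\|\,\|1_{\Omega_{R,Y}}[V,f]\| .
\]
Split $f$ as in~\eqref{Split}. The quantity $|f_1(k)-f_1(k')|^2$ is at most $|n|$ times the integral of $|\nabla f_1|^2$ along the line through $k$ and $k'$. Integrating over a slab of width $2Y/|n|$, and using $Y\geq c$ for $f_2$, we obtain $\|1_{\Omega_{R,Y}}[V,f]\|^2\leq CY\cE(f)$. The result follows from~\eqref{Corrector}.
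\end{proof}

\section{The long-time limit}\label{SecLimit}

\subsection{Energy cutoffs}

Propositions~\ref{Poincare} and~\ref{Rates} concern $\xi=0$. For point interactions, $H_\xi$ and $H$ have different domains, so we compare them after an energy cutoff. For $F\in C_c^\infty(\R)$, write $F[v]=F(H_v/K^2)$.

Fix a real $G\in C_c^\infty(\R)$ and put $a^\vee=G[0]\,a\,G[0]$. This map on $\fH$ is self-adjoint and commutes with $\cA$ and $T$. We always choose $G$ so that $G(|p|^2)=1$ on the supports of the test functions $\varphi$ in use, and $G=1$ on the support of $F$.

\begin{lemma}\label{Cutoff}
Let $K\geq K_0$ and $|\xi|\leq K^{-2}$.
\begin{enumerate}
\item We have $\|\varphi_K^\vee-\varphi_K\|\leq CK^{(d-3)/2}$.
\item There are periodic operators $D,W$ such that every $a$ of the form $b^\vee$ satisfies
\[
\cA_\xi(1+D)a=(1+D)\cA a+\ii Wa .
\]
They obey $\|D\|\op\leq C|\xi|/K$, $\|W\|\op\leq C|\xi|K$ and $\|W\varphi_K-2\xi\cdot k\,\varphi_K\|\leq C|\xi|K^{(d-1)/2}$.
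\item For $u\in\mathrm D(\cA_\xi)$,
\[
N(u^\vee)+K\|(Ju)^\vee-Ju^\vee\|\leq C\big(N_\xi(u)+K^{-1}\|u\|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent Part (1): This follows from Lem.~\ref{Calculus}, since $\varphi_K$ is bounded.

\medskip
\noindent Part (2): Take $G_1\in C_c^\infty(\R)$ equal to one near the support of $G$, and let $G_2(x)=xG_1(x)$. Define
\[
D=G_1[\xi]-G_1[0],\qquad W=K^2\big(G_2[\xi]-G_2[0]-DG_2[0]\big).
\]
Then $(1+D)a=G_1[\xi]a$ and $Wa=(H_\xi G_1[\xi]-G_1[\xi]H)a$, which gives the identity. Lemma~\ref{Calculus} gives the bounds in operator norm. It also gives $\|W-W^0\|\leq C|\xi|K^{(d-1)/2}$, where $W^0$ is defined with $P^2$ in place of $H$. Finally, $W^0\varphi_K=(2\xi\cdot k+|\xi|^2)\varphi_K$.

\medskip
\noindent Part (3): For $a=b^\vee$ we have $\|\cA a\|\leq CK^2\|b\|$. By Part (2),
\[
|\la b,\cA u^\vee\ra|=|\la\cA a,u\ra|\leq C\|b\|\big(\|\cA_\xi u\|+|\xi|K\|u\|\big).
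\]
This bounds $\|\cA u^\vee\|$.

Next let $M_vb=b^\vee-G[-v]\,b\,G[-v]$, so that $(S_vu)^\vee-S_vu^\vee=M_vS_vu$. By Lem.~\ref{Calculus}, $\|M_v\|\leq C|v|/K$ and $\|M_v+M_{-v}\|\leq C|v|^2/K^2$. The first of these bounds controls $\cE(u^\vee)$, through the formula $2\cR\,\cE(u)=\int dv\,j(v)\|S_vu-u\|^2$. For the remaining term, use the evenness of $j$ to write
\[
\cR\big((Ju)^\vee-Ju^\vee\big)=\int dv\,j(v)\Big(M_v(S_vu-u)+\tfrac12(M_v+M_{-v})u\Big),
\]
and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proofs of Lemmas~\ref{Decay}--\ref{Equation}}

\begin{proof}[Proof of Lem.~\ref{Decay}]
Pairing the equation $\mathcal G_\xi u_l=u_{l-1}-u_l$ with $u_l$ gives
\[
\|u_{l-1}\|^2-\|u_l\|^2=\|u_l-u_{l-1}\|^2+2\cR\,\cE(u_l).
\]
Since $\|(1-J)u\|^2\leq2\cE(u)$, the same equation implies
\begin{equation}\label{Dissipation}
N_\xi(u_l)^2\leq C\big(\|u_{l-1}\|^2-\|u_l\|^2\big).
\end{equation}
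It remains to bound $y_l=\|u_l\|^2$.

The state behind $u_l$ has the form $\mathbb E|\psi\ra\la\psi|$ for a random $\psi$ with bounded fiber norms. Take an independent copy $\psi'$ and put $\beta(\phi)=\la\psi_\phi,\psi'_\phi\ra$. Then $y_l=\mathbb E\int_\cB d\phi\,\beta(\phi+\xi)\overline{\beta(\phi)}$. By the Cauchy--Schwarz inequality, $y_l$ is largest at $\xi=0$.

For $\xi=0$, combine Prop.~\ref{Poincare} with \eqref{Pairing}, \eqref{Nash} and \eqref{Dissipation}:
\[
y_l\leq C\epsilon^{-2}(y_{l-1}-y_l)+C\epsilon^d,\qquad 0<\epsilon\leq1 .
\]
The choice $\epsilon^d=cy_l$ gives $y_{l-1}\geq y_l(1+cy_l^{2/d})$. Since $y_l\leq y_0$, it follows that $y_l^{-2/d}-y_{l-1}^{-2/d}\geq c$. Thus $y_l\leq Cl^{-d/2}$.
\end{proof}

In case (A), the operators $\cA$, $J$ and $T$ commute with the inversion $(k,k')\mapsto(-k,-k')$. In particular, passing to the odd part of a kernel does not increase $N$. We use this in the next two proofs.

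\begin{proof}[Proof of Lem.~\ref{Time}]
\noindent Part (1): Let $a=F[0]$ and $a'=(1+D)a=G_1[\xi]F[0]$. Since $\cA a=0$, Lem.~\ref{Cutoff} gives
\begin{equation}\label{Derivative}
\frac d{dt}\la a',u(t)\ra=\la\ii Wa-\cR(1-J)a',u(t)\ra .
\end{equation}
The same formula holds for $\la a',u_l-u_{l-1}\ra$, with $u_l$ on the right. By Lem.~\ref{Calculus} and the evenness of $j$, we have $\|(1-J)a'\|\op\leq CK^{-2}$. Now use~\eqref{Pairing} and the bounds on $D$ and $W$.

\medskip
\noindent Part (2): For an odd test function $\varphi$, Lem.~\ref{Cutoff} and Part (2) of Prop.~\ref{Poincare} give
\[
|\la\varphi_K,u\ra|\leq C\|u\|+C\|\la k\ra^{1/2}\varphi_K\|\,N(u^\vee)\leq CK^2\big(N_\xi(u)+K^{-1}\|u\|\big).
\]
Up to an error of norm $C|\xi|K$, the kernel $Wa$ equals the odd function $2\xi\cdot k\,F(|k|^2/K^2)$. Therefore
\[
|\la Wa,u_i\ra|\leq C|\xi|K^3\big(N_\xi(u_i)+K^{-1}\|u_i\|\big).
\]
Insert this into the discrete form of~\eqref{Derivative}, sum over $l<i\leq l'$, and apply the Cauchy--Schwarz inequality with Lem.~\ref{Decay}.

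\medskip
\noindent Part (3): The first bound is Part (1) with $\xi=0$, because the initial state has bounded energy. With~\eqref{CS}, it gives
\begin{equation}\label{Tail}
|\chi_l(\xi)-\la F_0(H/K^2),u_l\ra|\leq C\sqrt l/K .
\end{equation}
Let $l\leq l'\leq2l$ and $\beta=|\xi|l^\gamma$. We claim that $|\chi_{l'}(\xi)-\chi_l(\xi)|\leq C\beta^{1/4}$. We may assume that $\beta$ is positive and small. Take $K^2=l\beta^{-1/2}$, so that $K\geq K_0$ and $|\xi|\leq K^{-2}$. Then
\[
\sqrt l/K=\beta^{1/4},\qquad |\xi|K^3l^{-1/4}=\beta^{1/4}\ \text{ in case (A)},\qquad l|\xi|K=\beta^{3/4}\ \text{ in case (B)}.
\]
The claim follows from~\eqref{Tail} and Parts (1) and (2). Repeatedly replacing $l$ by $\lceil l/2\rceil$ and summing a geometric series gives $|\chi_l(\xi)-\chi_1(\xi)|\leq C(|\xi|l^\gamma)^{1/4}$. One more use of~\eqref{Tail} completes the proof.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{Equation}]
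Let $\theta\in C_c^\infty(0,\infty)$ and $\theta_l=\theta(l/K^2)$. Define
\[
U=K^{-2}\sum_l\theta_lu_l,\qquad U'=\sum_l(\theta_{l+1}-\theta_l)u_l .
\]
Then $\mathcal G_\xi U=K^{-2}U'$. Along the given subsequence, the rescaled diagonals of $U$ and $U'$ converge weakly in $L^2$ to $Q=\int ds\,\theta(s)\mu_s$ and $Q'=\int ds\,\theta'(s)\mu_s$. We must show that $\cL Q=-Q'$.

By Lems.~\ref{Decay} and~\ref{Cutoff},
\begin{equation}\label{APriori}
\|U\|+\|U'\|\leq CK^{-d/2},\qquad N_\xi(U)+N(U^\vee)\leq CK^{-1-d/2}.
\end{equation}
The bound on $\cE(U)$ and lower semicontinuity in the Fourier variable imply that $Q\in H^1(\R^d)$.

Suppose that $a$ has the form $b^\vee$ and that $\|a\|+\|\cA a\|\leq CK^{d/2}$. Pair the equation for $U$ with $(1+D)a$. By Part (2) of Lem.~\ref{Cutoff},
\begin{equation}\label{Weak}
\la\cA a+\ii Wa-\cR(1-J)a,U\ra=-K^{-2}\la a,U'\ra+O(K^{-3}).
\end{equation}
Since $j$ has a finite second moment, the function $K^2\cR(J-1)\varphi_K$, evaluated at $Kp$, converges in $L^2$ to $\frac12\nabla\cdot\Sigma\nabla\varphi$. Hence, if in addition $\|a-\varphi_K\|\leq CK^{(d-3)/2}$, then~\eqref{APriori} and~\eqref{Weak} give
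\begin{equation}\label{WeakLimit}
K^2\la\cA a,U\ra+K^2\la2\ii\xi\cdot k\,\varphi_K,U\ra\longrightarrow-\tfrac12\la\nabla\cdot\Sigma\nabla\varphi,Q\ra-\la\varphi,Q'\ra .
\end{equation}
The replacement of $a$ by $\varphi_K$ costs $O(K^{-1/2})$ here; in the noise term we use $\|(1-J)U\|^2\leq2\cE(U)$.

\medskip
\noindent\emph{Case (B).} Take $a=\varphi_K^\vee$. By Part (2) of Prop.~\ref{Rates} and~\eqref{APriori}, we have $\la\cA a,U\ra=\la\cA\varphi_K,U^\vee\ra=o(K^{-2})$. The second term in~\eqref{WeakLimit} converges to $\la2\ii\zeta\cdot p\,\varphi,Q\ra$. This proves $\cL Q=-Q'$.

\medskip
\noindent\emph{Case (A).} Let $\varphi$ be as in Part (1) of Prop.~\ref{Rates}, and take $a=T\varphi_K^\vee$ in~\eqref{Weak}. Then $\|a-\varphi_K\|\leq CK$ and $\cA a=\cR(a-\varphi_K^\vee)$. Consequently,
\[
\cA a-\cR(1-J)a=-\cR J(1-T)\varphi_K^\vee-\cR(1-J)\varphi_K^\vee .
\]
When paired with $U$, the last term is $O(K^{-2})$, and so is the error from replacing $Wa$ by $2\xi\cdot k\,\varphi_K$. By Part (3) of Lem.~\ref{Cutoff}, moving the cutoff onto $U$ in the first term costs $O(K^{-5/2})$. We obtain
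\begin{equation}\label{Balance}
\cR\la(1-T)\varphi_K,JU^\vee\ra=K^{-3/2}\big(\la2\ii\zeta\cdot p\,\varphi,Q\ra+o(1)\big).
\end{equation}
The proof concludes in three steps.

\medskip
\noindent(i). By~\eqref{Hardy}, \eqref{APriori} and interpolation, $\|\la k\ra^{-1/2}(U^\vee)\dg\|\leq CK^{-2}$. Since $r\varphi_K=K^{-1}(r\varphi)_K$, Prop.~\ref{Rates} shows that the left side of~\eqref{Balance} is $K^{-1}(\la r\varphi,Q\ra+o(1))$. Hence $\la r\varphi,Q\ra=0$ for all admissible $\varphi$, which means that $Q$ is radial. The same holds for $Q'$, because $\theta$ is arbitrary.

\medskip
\noindent(ii). If $\varphi$ is odd, we may replace $U^\vee$ in~\eqref{Balance} by its odd part. By Part (2) of Prop.~\ref{Poincare}, the error in Prop.~\ref{Rates} is then $o(K)N(U^\vee)=o(K^{-3/2})$. Using Part (1) of Lem.~\ref{Cutoff} to remove the cutoff, we find
\begin{equation}\label{Current}
K^{1/2}\la(r\varphi)_K,U\ra\longrightarrow\la2\ii\zeta\cdot p\,\varphi,Q\ra .
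\end{equation}

\medskip
\noindent(iii). Let $F\in C_c^\infty(0,\infty)$ and $\varphi_0(p)=F(|p|^2)$. Apply~\eqref{WeakLimit} to $\varphi_0$ and $a=F[0]$, for which $\cA a=0$. Its left side is then the left side of~\eqref{Current} for the odd function $\varphi=2\ii\zeta\cdot p\,\varphi_0/r$. Therefore
\[
\big\la\tfrac12\nabla\cdot\Sigma\nabla\varphi_0-4\pi^2|p|(\zeta\cdot p)^2\varphi_0,\,Q\big\ra=-\la\varphi_0,Q'\ra .
\]
Since $Q$ is radial, we may average the first argument over spheres, which turns it into $\cL\varphi_0$. Since $Q'$ is radial too, $\cL Q=-Q'$ holds on $\R^3\setminus\{0\}$. The identity extends across the origin, because $Q\in H^1$, $Q'\in L^2$, and a point has zero capacity in $\R^3$.
\end{proof}

\appendix
\section{Smooth functions of the Hamiltonian}

\begin{lemma}\label{Calculus}
Let $F\in C_c^\infty(\R)$, $F[v]=F(H_v/K^2)$ and $F^0[v]=F(|P+v|^2/K^2)$. In both cases (A) and (B), for all $v$, $K\geq K_0$ and $|\beta|\leq2$,
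\[
\|\partial_v^\beta F[v]\|\op\leq CK^{-|\beta|},\qquad \|\partial_v^\beta(F[v]-F^0[v])\|\leq CK^{(d-3)/2-|\beta|}.
\]
\end{lemma}

\begin{proof}
Put $Y_v=K^2(H_v+K^2)^{-1}$ and $Y_v^0=K^2(|P+v|^2+K^2)^{-1}$. On every fiber,
\begin{equation}\label{YBound}
\|\partial_v^\beta(Y_v-Y^0_v)\|_{\rm HS}\leq CK^{(d-3)/2-|\beta|}.
\end{equation}
In case (A), the difference is $K^2\tau(-K^2)|g_{-K^2}\ra\la g_{-K^2}|$, evaluated at the quasimomentum $\phi+v$. Here $\tau=O(1/K)$, the derivatives of $\tau$ are exponentially small in $K$, and $\|\partial_v^\beta g_{-K^2}\|\leq CK^{-1/2-|\beta|}$. In case (B), we have $Y_v=Y_v^0(1+K^{-2}VY_v^0)^{-1}$ and $\|K^{-2}V\partial_v^\beta Y_v^0\|_{\rm HS}\leq CK^{d/2-2-|\beta|}$. This proves~\eqref{YBound}. It follows that $\|\partial_v^\beta Y_v\|\op\leq CK^{-|\beta|}$.

The spectra of $Y_v$ and $Y_v^0$ lie in $[0,2]$. On this interval, $y\mapsto F(y^{-1}-1)$ agrees with a function in $C_c^\infty(\R)$. Hence $F[v]=\int ds\,f(s)e^{\ii sY_v}$ for a Schwartz function $f$, and likewise for $F^0[v]$. Differentiating with Duhamel's formula gives the first bound. Replacing $Y_v$ by $Y_v^0$ one factor at a time and using~\eqref{YBound} gives the second.
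\end{proof}

\end{document}
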